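\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hi}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\UU}{\mathbb U}
\newcommand{\fm}{\mathfrak m}
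\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Zero dimensional determinantal schemes]{A short proof of Kleppe's
theorem on zero dimensional determinantal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W(\underline b;\underline a)$ be the locus, in the postulation Hilbert
scheme of $\PP^c$, of zero dimensional good determinantal schemes given by
$t\times(t+c-1)$ matrices with entries of degrees $a_j-b_i$. Kleppe expressed
its codimension through the kernels of two maps of $\Ext^1$-groups, and gave
criteria for generic smoothness along it. We prove his theorem by computing
the rank of one tangent map. The proof works for every $c\ge3$ and in every
characteristic. One clause of the theorem, on lifting deformations to the
matrix, has to be read over henselian (for instance artinian) base rings: we
show that it is false over arbitrary local rings.
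\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of
\cite{K11}. A subscheme $X\subset\PP^n$ of codimension $c$ is \emph{standard
determinantal} when the maximal minors of a homogeneous $t\times(t+c-1)$
matrix $\cA$ generate its saturated ideal, and \emph{good determinantal} when
it is also generically a complete intersection. Fixing the degrees $a_j-b_i$
of the entries, we obtain a locus $W=W(\underline b;\underline a)$ of good
determinantal schemes in the postulation Hilbert scheme $\Hi^H(\PP^n)$. For
$n=c$, Kleppe's theorem \cite[Thm.~4.19]{K11} addresses three questions.

\smallskip
(1) Is $\overline W$ an irreducible component of $\Hi^H(\PP^n)$?

(2) If not, what is its codimension?

(3) Is $\Hi^H(\PP^n)$ smooth at a general point of $W$?
\smallskip

The proof in \cite{K11} builds on two theorems of \cite{KMMNP} and
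\cite{KM05}, the dimension formula for determinantal curves and the component
theorem for determinantal surfaces. It also uses Chang's Bertini theorem, a
smoothness result for flag Hilbert schemes obtained from Laudal's deformation
theory, and a reconstruction of the matrix from a given deformation. The two
theorems were later extended to all codimensions by Kleppe \cite{K14} and by
Faenzi and Fania \cite{FF}, who compare $X$ with $M=\coker\cA$ through a
change of rings spectral sequence. In \cite[\S6]{K18} these extensions are
used to generalize the results of \cite{K11}.

We take none of this as input. Let $\pi$ be the morphism which sends a matrix
to its ideal of maximal minors. Its source is open in a vector space, so
almost everything can be read off from its tangent map. What is needed about
curves and surfaces follows from the remark that the canonical module
$S_{c-1}M$ is generated by images of $M$ (Proposition~\ref{theta}). Deleting
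a column bounds the rank of $d\pi$ from below, counting orbits bounds $\dim W$
from above, and the bounds agree (Proposition~\ref{key}). This gives the
dimension and the codimension together. The deformed matrix is then provided
by the smoothness of $\pi$, and does not have to be constructed.

Several ingredients have earlier sources, although we prove them here. The
depth estimate and the value of $\dim E_0$ in Section~3 are in
\cite[Thm.~3.1]{K14}, where the estimate comes from an explicit map between
the Eagon--Northcott and Buchsbaum--Rim complexes. The upper bound for
$\dim W$ is from \cite{KM05}. The identity \eqref{recursion} and the exact
sequences of Section~4 are those of \cite{K11}, and go back in part to
\cite{KMNP} and \cite{KMMNP}. The link between the tangent map and the lifting
of deformations to the matrix appears in \cite[\S5]{KM23}.

The result is Theorem~\ref{main}. It omits three hypotheses of \cite{K11}:
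the bound $c\le6$, the restriction on the characteristic, and the inequalities
$a_{i-3}\ge b_i$. In view of \cite{K18} we claim no novelty for omitting the
first two. The companion results \cite[Props.~4.15 and 4.24]{K11} follow from
the same count (Remark~\ref{companions}).

One clause needs a correction. In \cite{K11} the phrase ``every deformation of
$X$ comes from deforming $\cA$'' refers to all local base rings essentially of
finite type with residue field $k$. In that sense the clause is false
(Example~\ref{quat}). We prove it over henselian local rings, hence over
Kleppe's base rings after an \'etale extension. This includes the artinian
formulation adopted in \cite[\S2]{KM23}.

\medskip
\noindent\textbf{Notation.} The field $k$ is algebraically closed,
$R=k[x_0,\dots,x_n]$ and $\fm=(x_0,\dots,x_n)$. Depth is taken at $\fm$, and
``off $\fm$'' means after localizing at any prime $\fp\ne\fm$. A left
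subscript $0$ marks the part of degree zero, and $\hom$, $\ext$ denote
dimensions over $k$. We set $\binom mn=0$ for $m<n$. The scheme
$\Hi^H=\Hi^H(\PP^n)$ parameterizes graded quotients $A=R/I_X$ of positive
depth with Hilbert function $H$ \cite{HS,K06}. We call $A$ \emph{unobstructed}
if $\Hi^H$ is smooth at the corresponding point $(X)$. Finally,
$\codim\overline W=\dim_{(X)}\Hi^H-\dim W$, where $X$ is general, that is,
defined by a general matrix.

\section{Background}

Fix integers $t\ge2$, $2\le c\le n$, $b_1\le\dots\le b_t$ and
$a_0\le\dots\le a_{t+c-2}$. Throughout we assume the non-emptiness condition
of \cite{K11},
\begin{equation}\label{nonempty}
a_{i-1}>b_i\qquad(1\le i\le t).
\end{equation}
Put $F=\bigoplus R(b_i)$, $G=\bigoplus R(a_j)$ and
$\VV={}_0\!\Hom_R(G^*,F^*)$. This is the space of matrices with entries of
degrees $a_j-b_i$; as in \cite[\S2]{K14}, non-zero constant entries are
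allowed. By \eqref{nonempty} the ideal $I_t(\cA)$ of maximal minors is proper,
so its codimension is at most $c$. Let $\UU\subset\VV$ be the open set where
the codimension equals $c$. For $\cA\in\UU$ write $I_X=I_t(\cA)$, $A=R/I_X$,
$X=\Proj A$ and $M=\coker\cA$. We use the following standard facts.

\smallskip
\noindent(A) \emph{Resolutions} (\cite[Ch.~2]{BV}, \cite[\S A2.6]{Ei}). The
Eagon--Northcott and Buchsbaum--Rim complexes resolve $A$ and $M$. The ring
$A$ is Cohen--Macaulay, $M$ is a maximal Cohen--Macaulay $A$-module, and the
canonical module $K_A$ is a twist of $S_{c-1}M$. The second complex gives a
free resolution of $\ker\cA$ with terms
\begin{equation}\label{BR}
\wedge^{t+1+s}G^*\otimes(S_sF^*)^*\otimes\wedge^tF\qquad(0\le s\le c-2).
\end{equation}

\noindent(B) \emph{Depth} (\cite[Ch.~3]{BH}). Modules are finitely generated
and graded. An $A$-module $L$ is maximal Cohen--Macaulay if and only if
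$\Ext^i_A(L,K_A)=0$ for all $i>0$, and $\Hom_A(K_A,K_A)=A$. A map $L\to N$
which is injective off $\fm$ is injective if $\depth L\ge1$. A map $L\to N$
which is bijective off $\fm$ is bijective if $\depth L\ge2$ and
$\depth N\ge1$. If $N$ has positive depth, so has $\Hom(L,N)$.

\smallskip
\noindent(C) \emph{Deformations} (\cite[\S6.4]{FGA}, \cite[\S1.1]{K06}). The
tangent space of $\Hi^H$ at $(X)$ is ${}_0\!\Hom_R(I_X,A)$. If $A$ is
generically a complete intersection, ${}_0\!\Ext^1_A(I_X/I_X^2,A)$ is an
obstruction space. If $A=B/J$ for a graded quotient $B$ of $R$, then
${}_0\!\Ext^1_B(J,A)$ is an obstruction space for lifting the quotient $A$
along a given infinitesimal graded deformation of $B$.

\smallskip
\noindent(D) \emph{Smoothness} (\cite[17.11.1, 18.5.17]{EGA}). Let
$f\colon P\to Q$ be a morphism of $k$-schemes of finite type. If $P$ is smooth
at a closed point $p$ and $df_p$ is surjective, then $f$ is smooth at $p$ and
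$Q$ is smooth at $f(p)$. In that case, if $T$ is a henselian local $k$-algebra
with residue field $k$, every morphism $\Spec T\to Q$ centred at $f(p)$ lifts
to a morphism $\Spec T\to P$ centred at $p$.
\smallskip

The Eagon--Northcott complex is defined over any ring and commutes with base
change. Hence the relations among the minors of $\cA\in\UU$ lift along any
deformation of $\cA$, and the minors define a flat family. We obtain a
morphism
\[
\pi\colon\UU\longrightarrow\Hi^H,\qquad\cA\longmapsto(X).
\]
For the same reason there is a graded $R$-linear map
\[
\theta_\cA\colon\Hom_R(G^*,F^*)\longrightarrow\Hom_R(I_X,A)
\]
which attaches to $\psi$ the first order deformation $I_t(\cA+\epsilon\psi)$.
Explicitly, if $\Delta+\epsilon\Delta'$ is a maximal minor of
$\cA+\epsilon\psi$, then $\theta_\cA(\psi)$ sends $\Delta$ to the class of
$\Delta'$. The degree zero part of $\theta_\cA$ is the tangent map $d\pi_\cA$.

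Call $\cA$ \emph{admissible} if $\cA\in\UU$ and $\cA$ has rank at least $t-1$
at every point of $\PP^n$. In that case, at any prime $\fp\ne\fm$ containing
$I_X$, a change of bases brings $\cA$ to the form
\begin{equation}\label{normal}
\begin{pmatrix}1_{t-1}&0&\cdots&0\\0&f_1&\cdots&f_c\end{pmatrix}.
\end{equation}
Here $f_1,\dots,f_c$ is a regular sequence generating $(I_X)_\fp$, and
$M_\fp\simeq A_\fp$. In particular $X$ is good determinantal.

\begin{lemma}\label{general}
Admissibility is an open condition on $\VV$. If $n\le2c$, a general matrix is
admissible.
\end{lemma}

\begin{proof}
Both requirements are open, so it suffices to meet them separately. Call the
positions $(i,i-1+d)$ the $d$-th diagonal. There are $t$ of them for
$0\le d<c$, and $t-1$ for $d=c$. The degrees prescribed there are positive by
\eqref{nonempty}. Entries not mentioned below are zero.

First put powers of $x_d$ on the $d$-th diagonal for $0\le d<c$. At a point
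outside $\{x_0=\dots=x_{c-1}=0\}$, the first non-vanishing diagonal gives a
non-zero triangular $t\times t$ minor. So this matrix lies in $\UU$.

Next put pairwise coprime forms in $x_{2d},x_{2d+1}$ on the $d$-th diagonal
for $0\le d<c$, and powers of $x_{2c}$ on the $c$-th. At any point of
$\PP^{2c}$ the first non-vanishing diagonal has at least $t-1$ non-zero
entries, and these give a non-zero triangular minor. Now restrict to a linear
subspace $\PP^n\subset\PP^{2c}$.
\end{proof}

The first matrix is the usual band matrix; the second imitates a construction
of linear spaces of matrices of large rank \cite{Ro}. Whenever admissible
matrices exist they are dense in $\UU$, so $\overline W=\overline{\pi(\UU)}$
is irreducible.

\section{The dimension of the determinantal locus}

The expected dimension of $W$, introduced in \cite{KM05}, is
$\Lambda_c=\lambda_c+K_3+\dots+K_c$. Here
\begin{align*}
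\lambda_c={}&\sum_{i,j}\binom{a_j-b_i+n}{n}+\sum_{i,j}\binom{b_i-a_j+n}{n}\\
&-\sum_{i,j}\binom{a_i-a_j+n}{n}-\sum_{i,j}\binom{b_i-b_j+n}{n}+1,
\end{align*}
and, for $0\le i\le c-3$ and
$h_i=a_{t+i+1}-\sum_{j=0}^{t+i}a_j+\sum_{j=1}^tb_j+n$,
\[
K_{i+3}=\sum_{r+s=i}\
\sum_{\substack{0\le i_1<\dots<i_r\le t+i\\1\le j_1\le\dots\le j_s\le t}}
(-1)^s\binom{h_i+a_{i_1}+\dots+a_{i_r}+b_{j_1}+\dots+b_{j_s}}{n}.
\]

For $\cA\in\UU$ put
\[
E=\Hom_R(G^*,F^*)\big/\{g\cA-\cA h: g\in\End_RF^*,\ h\in\End_RG^*\}.
\]
The matrices $\cA$ and $(1+\epsilon g)\cA(1-\epsilon h)$ have the same ideal
of maximal minors. So $\theta_\cA$ induces a map
$\bar\theta\colon E\to\Hom_R(I_X,A)$. By its definition $E$ is the cokernel of
the middle map in the complex
\begin{equation}\label{four}
0\to A\xrightarrow{\ \eta\ }\Hom_R(F^*,M)\xrightarrow{\ \circ\cA\ }
\Hom_R(G^*,M)\to E\to0,
\end{equation}
where $\eta(1)$ is the projection $F^*\to M$.

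\begin{proposition}\label{theta}
Let $\cA$ be admissible. Then \eqref{four} is exact. The map $\bar\theta$ is
injective if $\dim A\ge2$, and bijective if $\dim A\ge3$ or $\dim A=c=2$.
\end{proposition}

\begin{proof}
We ignore twists. In the local form \eqref{normal} we have
$\eta(1)=(0,\dots,0,1)$, and the middle map is
$(u_1,\dots,u_t)\mapsto(u_1,\dots,u_{t-1},0,\dots,0)$. Thus $E_\fp=A_\fp^c$,
and $\bar\theta$ takes $(g_1,\dots,g_c)$ to the homomorphism $f_j\mapsto g_j$.
So off $\fm$ the complex is exact and $\bar\theta$ is bijective. By (B),
$\eta$ is injective.

Write $L^\vee=\Hom_A(L,K_A)$ and $\eta(1)=(m_1,\dots,m_t)\in M^t$. The map
\[
\eta^\vee\colon(M^\vee)^t\to K_A,\qquad(u_1,\dots,u_t)\mapsto\sum u_i(m_i),
\]
is surjective. Indeed $K_A=S_{c-1}M$ is generated by products $m'm_i$ with
$m'\in S_{c-2}M$, and multiplication by $m'$ belongs to $M^\vee$. Since $A$
and $M$ are maximal Cohen--Macaulay, it follows that
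$\Ext^i_A(\coker\eta,K_A)=0$ for all $i>0$. Hence $\coker\eta$ is maximal
Cohen--Macaulay. By (B) it injects into $\Hom_R(G^*,M)$. Therefore
\eqref{four} is exact and $\depth E\ge\dim A-1$.

If $c=2$, then $K_A=M$, and the dual of $A\to M^t\to M^{t+1}$ is the
presentation $A^{t+1}\to A^t\to M$. Its middle homology, which is
$\Ext^1_A(E,K_A)$, vanishes. So in this case $\depth E\ge\dim A$. The
assertions on $\bar\theta$ now follow from (B).
\end{proof}

\begin{proposition}\label{dim}
Let $\cA$ be admissible. Then
\begin{equation}\label{upper}
\rk d\pi_\cA\le\dim W\le\dim E_0=\Lambda_c,
\end{equation}
with equalities if $n>c$. If $c\ge3$ and $a=a_{t+c-2}$, then
\begin{equation}\label{recursion}
\Lambda_c=\Lambda_{c-1}+\dim M_a-\mu,\qquad\text{where}\quad
\mu=\sum_{j=0}^{t+c-3}\binom{a_j-a+n}{n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z=\ker\cA$. A basis element of \eqref{BR} is given by a set $\Gamma$ of
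$t+1+s$ columns and by rows $j_1\le\dots\le j_s$. Its degree is
\[
\sum_{j\in\Gamma}a_j-\sum_{i=1}^tb_i-b_{j_1}-\dots-b_{j_s},
\]
which exceeds $a_{\max\Gamma}$ by \eqref{nonempty}. So $Z$ vanishes in degrees
at most $a_t$, and in particular in the degrees $b_i$. In degree $a_{t+i+1}$
only the sets $\Gamma\subset\{0,\dots,t+i\}$ contribute. Naming the complement
of such a set $\{i_1,\dots,i_r\}$, we read off $\dim Z_{a_{t+i+1}}=K_{i+3}$.
Now $\dim M_d=\dim F^*_d-\dim G^*_d+\dim Z_d$, so \eqref{four} gives
\[
\dim E_0=\sum_j\dim M_{a_j}-\sum_i\dim M_{b_i}+1=\Lambda_c.
\]
Since $a>b_t$, the definition of $\lambda_c$ gives
$\lambda_c-\lambda_{c-1}=\dim F^*_a-\dim G^*_a-\mu$. Adding $K_c=\dim Z_a$ we
get \eqref{recursion}.

Pairs $(g,h)$ of graded automorphisms of $F^*$ and $G^*$ act on $\UU$ by
$\cA\mapsto g\cA h^{-1}$, and preserve the fibres of $\pi$. The group is open
in ${}_0\!\End F^*\oplus{}_0\!\End G^*$, and the stabilizer of $\cA$ is open
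in the kernel of the linear map $(g,h)\mapsto g\cA-\cA h$. So the orbit of
every admissible matrix has codimension $\dim E_0=\Lambda_c$ in $\VV$, whence
$\dim W\le\Lambda_c$.

The rank of $d\pi$ is largest at a general matrix, and such a matrix maps to a
smooth point of the variety $\overline W$. Hence $\rk d\pi_\cA\le\dim W$.
Finally, if $n>c$, then $\rk d\pi_\cA=\dim E_0$ by Proposition~\ref{theta}.
\end{proof}

\section{The codimension of the determinantal locus}

In this section $c\ge3$. Write $\cA=[\cB,v]$, where $v\in F^*_a$ is the last
column and $a=a_{t+c-2}$. Put $I_Y=I_t(\cB)$, $B=R/I_Y$, $Y=\Proj B$ and
$J=I_{X/Y}=I_X/I_Y$. The previous sections apply to $\cB$, with $c-1$ in place
of $c$. The inclusion $J\subset B$ induces maps
\begin{align*}
\rho^1&\colon{}_0\!\Ext^1_B(J,J)\to{}_0\!\Ext^1_B(J,B),\\
\tau_{X/Y}&\colon{}_0\!\Ext^1_B(I_Y/I_Y^2,J)\to{}_0\!\Ext^1_B(I_Y/I_Y^2,B).
\end{align*}
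Applying $\Hom_B(-,A)$ to $0\to I_Y/I_XI_Y\to I_X/I_XI_Y\to J\to0$, we get the
exact sequence
\begin{multline}\label{row}
0\to{}_0\!\Hom_B(J,A)\to{}_0\!\Hom_R(I_X,A)\\
\to{}_0\!\Hom_R(I_Y,A)\xrightarrow{\ \delta_{X/Y}\ }{}_0\!\Ext^1_B(J,A).
\end{multline}
Kleppe's numerical hypothesis \cite[(3.3)]{K11} is
\begin{equation}\label{maineq}
{}_0\!\hom_R(I_Y,J)\le\mu,
\end{equation}
with $\mu$ as in \eqref{recursion}. We put $e(\cA)=\dim\coker d\pi_\cA$.

\begin{definition}\label{every}
\emph{Every deformation of $X$ comes from deforming $\cA$} means the
following. Let $T$ be a henselian noetherian local $k$-algebra with residue
field $k$, and let $R_T=R\otimes_kT$. Then every $T$-flat graded quotient of
$R_T$ lifting $A$ equals $R_T/I_t(\cA_T)$ for some lifting
$\cA_T\in\VV\otimes_kT$ of $\cA$.
\end{definition}

\begin{proposition}\label{key}
Let $\cA$ and $\cB$ be admissible. Assume that $n>c$ or that \eqref{maineq}
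holds. Then $\rk d\pi_\cA=\dim W=\Lambda_c$, and
\begin{equation}\label{excess}
e(\cA)=e(\cB)+\dim\ker\rho^1+\dim\ker\tau_{X/Y}-\rk\delta_{X/Y}.
\end{equation}
If $n>c$, then $e(\cB)=0$ and $\ker\rho^1=0$.
\end{proposition}

\begin{proof}
\emph{Varying the last column.} Let $N=\coker\cB$. Each $t\times(t-1)$
submatrix $\cB'$ of $\cB$ gives a linear form
$\ell=\det[\cB',-]\colon N\to B$, and the elements $\ell(v)$ generate $J$. At
a prime of $B$ other than $\fm$, the module $N$ is free of rank one and one of
the forms $\ell$ is an isomorphism, because $\cB$ is admissible. Identify $N$
with $B$ there by means of this form. Then $J$ is generated by $v$, which is a
non-zerodivisor since $B$ is Cohen--Macaulay and $\dim A<\dim B$. So $J$ is
invertible off $\fm$.

For $w\in N$, the rule $\ell(v)\mapsto\ell(w)$ is locally multiplication by
$w/v$. It thus respects the relations among the $\ell(v)$ off $\fm$, and hence
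everywhere, as $\depth B>0$. We obtain a graded map
$\sigma\colon N(a)\to\Hom_B(J,B)$, and $\sigma(v)$ is the inclusion. Both
$\sigma$ and $B\to\Hom_B(J,J)$ are bijective off $\fm$. They are bijective by
(B), since $\depth N=\depth B\ge2$. As $N/Bv=M$, applying $\Hom_B(J,-)$ to
$0\to J\to B\to A\to0$ gives the exact sequence
\begin{equation}\label{col}
0\to M(a)\to\Hom_B(J,A)\to\Ext^1_B(J,J)\to\Ext^1_B(J,B).
\end{equation}
Hence ${}_0\!\hom_B(J,A)=\dim M_a+\dim\ker\rho^1$. For $w\in F^*_a$, the
homomorphism $d\pi_\cA[0,w]$ kills $I_Y$ and sends $\ell(v)$ to $\ell(w)$. So
the image of $d\pi_\cA$ contains the subspace $M_a$ of ${}_0\!\Hom_B(J,A)$.

\emph{Varying the other columns.} Applying $\Hom_B(I_Y/I_Y^2,-)$ to
$0\to J\to B\to A\to0$, we see that
\[
q\colon{}_0\!\Hom_R(I_Y,B)\to{}_0\!\Hom_R(I_Y,A)
\]
has kernel of dimension $\nu={}_0\!\hom_R(I_Y,J)$ and cokernel
$\ker\tau_{X/Y}$. The restriction of $d\pi_\cA[\psi,w]$ to $I_Y$ is
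$q(d\pi_\cB(\psi))$. Moreover $\rk d\pi_\cB=\Lambda_{c-1}$ by
Proposition~\ref{dim}, because $n>c-1$.

\emph{Counting.} By \eqref{row}, \eqref{recursion} and the two steps above,
\begin{equation}\label{lower}
\rk d\pi_\cA\ge\dim M_a+\rk(q\circ d\pi_\cB)
\ge\dim M_a+\Lambda_{c-1}-\nu=\Lambda_c+\mu-\nu.
\end{equation}
Since ${}_0\!\hom_R(I_Y,B)=\Lambda_{c-1}+e(\cB)$, taking dimensions in
\eqref{row} gives
\begin{multline}\label{tangent}
{}_0\!\hom_R(I_X,A)=(\Lambda_c+\mu-\nu)+e(\cB)\\
+\dim\ker\rho^1+\dim\ker\tau_{X/Y}-\rk\delta_{X/Y}.
\end{multline}

If \eqref{maineq} holds, that is $\nu\le\mu$, then \eqref{lower} and
\eqref{upper} force $\nu=\mu$ and $\rk d\pi_\cA=\dim W=\Lambda_c$. Now
\eqref{tangent} becomes \eqref{excess}.

If $n>c$, then $\dim B\ge3$, so $e(\cB)=0$ by Proposition~\ref{theta}. The
first map of \eqref{col} is bijective off $\fm$ and $\depth M\ge2$, so it is
bijective and $\ker\rho^1=0$. Both inequalities in \eqref{lower} are therefore
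equalities. As $\rk d\pi_\cA=\Lambda_c$ by Proposition~\ref{dim}, we get
$\nu=\mu$, and the previous case applies.
\end{proof}

\begin{lemma}\label{unobs}
Let $\cA$ and $\cB$ be admissible.

{\rm(a)} If ${}_0\!\Ext^1_A(I_X/I_X^2,A)=0$, then $A$ is unobstructed and
$\delta_{X/Y}$ is surjective.

{\rm(b)} If $B$ is unobstructed, ${}_0\!\Ext^1_B(J,A)=0$ and
$\ker\tau_{X/Y}=0$, then $A$ is unobstructed.
\end{lemma}

\begin{proof}
(a) Unobstructedness follows from (C). Let $0\to A\to L\to J\to0$ be an
extension of graded $B$-modules. It splits off $\fm$, where $J$ is invertible.
So $0\to A\to L/JL\to J/J^2\to0$ is exact by (B), and $L$ is its pullback to
$J$. By hypothesis $I_X/I_X^2\to J/J^2$ lifts to $L/JL$. Hence
$I_X/I_XI_Y\to J$ lifts to $L$, which means that the class of $L$ is in the
image of $\delta_{X/Y}$.

(b) Let $D\subset\Hi^{H_A}\times\Hi^{H_B}$ be the closed subscheme of pairs
with $I_{Y'}\subset I_{X'}$, where $H_A$, $H_B$ are the Hilbert functions of
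$A$, $B$. By (C) the second projection is smooth at $(X,Y)$, so $D$ is smooth
there. Its tangent space consists of the pairs in
${}_0\!\Hom_R(I_X,A)\oplus{}_0\!\Hom_R(I_Y,B)$ with equal images in
${}_0\!\Hom_R(I_Y,A)$. Since $\coker q=\ker\tau_{X/Y}=0$, it maps onto the
first summand. Apply (D) to the first projection.
\end{proof}

We can now prove Kleppe's theorem. For $c\ge4$, let $V$ be the scheme defined
by the matrix $\cC$ which remains when the last column of $\cB$ is removed.

\begin{theorem}\label{main}
Let $n=c\ge3$ and let $\cA$ be general. Assume \eqref{maineq}, and assume
$\ker\tau_{Y/V}=0$ if $c\ge4$. Then $\dim W=\lambda_c+K_3+\dots+K_c$, and the
following hold.

{\rm(i)} Suppose that $\ker\rho^1=0$ and $\ker\tau_{X/Y}=0$. Then $A$ is
unobstructed, $\overline W$ is a generically smooth irreducible component of
$\Hi^H(\PP^c)$, and every deformation of $X$ comes from deforming $\cA$.

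{\rm(ii)} Suppose that ${}_0\!\Ext^1_B(J,A)=0$ and $\ker\tau_{X/Y}=0$. Then
$A$ is unobstructed, and exactly one irreducible component $Q$ of
$\Hi^H(\PP^c)$ contains $\overline W$. It is generically smooth, and
$\dim Q=\dim W+\dim\ker\rho^1$.

{\rm(iii)} Suppose that ${}_0\!\Ext^1_A(I_X/I_X^2,A)=0$. Then $A$ is
unobstructed and
\[
\codim\overline W=\dim\ker\rho^1+\dim\ker\tau_{X/Y}-{}_0\!\ext^1_B(J,A).
\]

{\rm(iv)} In all cases
$\codim\overline W\le\dim\ker\rho^1+\dim\ker\tau_{X/Y}$. When
${}_0\!\Ext^1_B(J,A)=0$, equality holds if and only if $A$ is unobstructed.
\end{theorem}

\begin{proof}
By Lemma~\ref{general} the matrices $\cA$ and $\cB$ are admissible. So is
$\cC$ when $c\ge4$, because then $n\le2(c-2)$.

We have $e(\cB)=0$. For $c=3$ this is the last case of
Proposition~\ref{theta}. For $c\ge4$, Proposition~\ref{key} applied to $\cB$
and $\cC$ gives $e(\cB)\le\dim\ker\tau_{Y/V}=0$. In particular $B$ is
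unobstructed, by (D). Proposition~\ref{key} applied to $\cA$ and $\cB$ now
gives $\dim W=\Lambda_c$ and
\begin{equation}\label{final}
e(\cA)=\dim\ker\rho^1+\dim\ker\tau_{X/Y}-\rk\delta_{X/Y}.
\end{equation}
It also shows that the tangent space of $\Hi^H$ at $(X)$ has dimension
$\dim W+e(\cA)$. So $\codim\overline W\le e(\cA)$, with equality if and only
if $A$ is unobstructed. This proves (iv), and with Lemma~\ref{unobs}(a) it
proves (iii).

In (ii), $A$ is unobstructed by Lemma~\ref{unobs}(b). So $(X)$ lies on a
single component $Q$, which is generically smooth and contains the irreducible
set $\overline W$. Its dimension is given by \eqref{final}, where
$\delta_{X/Y}=0$.

In (i), \eqref{final} forces $e(\cA)=0$. By (D), $\pi$ is smooth at $\cA$ and
$\Hi^H$ is smooth at $(X)$, of dimension $\dim W$. Hence $\overline W$ is a
generically smooth component. A deformation as in Definition~\ref{every} is a
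morphism $\Spec T\to\Hi^H$ centred at $(X)$. By (D) it lifts to a morphism
$\Spec T\to\UU$ centred at $\cA$, and this is the required matrix $\cA_T$.
\end{proof}

The next example shows that the last assertion of (i) fails for the base rings
allowed in \cite[Def.~4.3]{K11}.

\begin{example}\label{quat}
Let $\operatorname{char}k\ne2$, $n=c=3$, $\underline b=(0,0)$ and
$\underline a=(1,1,3,3)$. This is the case $m=3$ of \cite[Ex.~4.21]{K11}, one
of the cases in which Kleppe verifies the hypotheses of (i). A general matrix
is $\cA=[L,P]$, where $L$ and $P$ are $2\times2$ matrices of linear and cubic
forms. Its ideal is generated by $\det L$, $\det P$ and the entries of
$\operatorname{adj}(L)P$.

Let $T$ be the local ring of $k[u_1,u_2]$ at the point $(1,1)$, and let
$\mathbb H$ be the quaternion algebra $(u_1,u_2)$ over $T$. Since $u_1$ is a
square in the completion $\widehat T$, there is an isomorphism
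$\mathbb H\otimes_T\widehat T\simeq\operatorname{Mat}_2(\widehat T)$. It turns
the norm into the determinant and conjugation into the adjugate, and it
identifies $\mathbb H\otimes_Tk$ with $\operatorname{Mat}_2(k)$. Lift $L$ and
$P$ to $L_T\in\mathbb H\otimes_kR_1$ and $P_T\in\mathbb H\otimes_kR_3$. Let
$I_T\subset R_T$ be generated by their norms and by the four coordinates of
$\overline{L_T}P_T$. Over $\widehat T$ this is the ideal of maximal minors of
a lifting of $\cA$. By faithful flatness, $R_T/I_T$ is a flat graded
deformation of $A$.

The degree two part of $I_T$ is generated by the norm of $L_T$,
\[
y_0^2-u_1y_1^2-u_2y_2^2+u_1u_2y_3^2,
\]
where the coordinates $y_i$ of $L_T$ form a basis of the linear forms. This
quadric has no point over $k(u_1,u_2)$: for polynomial values of the $y_i$,
the leading monomials of the non-zero terms have distinct exponents modulo
$2$. On the other hand, for any lifting $\cA_T$ of $\cA$ to $T$, the ideal
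$I_2(\cA_T)$ contains a non-zero quadric $l_{11}l_{22}-l_{12}l_{21}$, which
contains the line $l_{11}=l_{12}=0$. Hence $I_T\ne I_2(\cA_T)$.
\end{example}

\begin{remark}\label{companions}
(1) Let $n=c+1$ and let $\cA$ be general. Then $\Hi^H$ agrees with the usual
Hilbert scheme at $(X)$ \cite{El}, and $\cA$, $\cB$ are admissible.
Proposition~\ref{key} gives $\dim W=\Lambda_c$ and \eqref{final}, with
$\ker\rho^1=0$, under no further hypothesis. So (i), (iii) and (iv) hold for
curves, with the same proofs. This is \cite[Prop.~4.15]{K11}, read with
Definition~\ref{every}.

(2) Let $n=c\ge4$ and let $\cA$ be general. Assume \eqref{maineq}, but nothing
about $\tau_{Y/V}$. Using Proposition~\ref{key} twice, we get
$\dim W=\Lambda_c$ and
\[
e(\cA)=\dim\ker\rho^1+\dim\ker\tau_{X/Y}+\dim\ker\tau_{Y/V}
-\rk\delta_{X/Y}-\rk\delta_{Y/V}.
\]
So $\codim\overline W$ is at most the sum of the first three terms. When the
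targets of both maps $\delta$ vanish, equality holds if and only if $A$ is
unobstructed. Suppose instead that ${}_0\!\Ext^1_B(J,A)$, $\ker\tau_{X/Y}$ and
${}_0\!\Ext^1_B(I_Y/I_Y^2,B)$ vanish. By Lemma~\ref{unobs}(a) for $Y\subset V$
and Lemma~\ref{unobs}(b) for $X\subset Y$, the ring $A$ is unobstructed and
\[
\codim\overline W=\dim\ker\rho^1+\dim\ker\tau_{Y/V}
-{}_0\!\ext^1_{R/I_V}(I_{Y/V},B).
\]
This gives \cite[Prop.~4.24]{K11}.
\end{remark}

\end{document}
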